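\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\title[The index pairing on quantum projective spaces]{The index pairing on quantum projective spaces\\[10pt] from a single isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}

\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\inner}[1]{\left<#1\right>}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Andrea and Landi on the generators of the K-theory and K-homology of quantum projective spaces. The phase of one coordinate is an isometry of degree one, and its powers turn the index pairing into a count of subsets of a finite set. The proof uses no limit in the deformation parameter and no graph or groupoid model.
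\end{abstract}

\maketitle

\tableofcontents

% ----------------------------------------------------------------------
\section{Introduction}\label{se:intro}

In \cite{DL10}, D'Andrea and Landi associated with the quantum projective space $\CP^n_q$ even Fredholm modules $\mu_0,\ldots,\mu_n$ and polynomial projections $P_{-N}$, $N\in\N$. Their theorem says that the modules are $1$-summable, that
$$
\inner{[\mu_k],[P_{-N}]}=\tbinom{N}{k}\qquad\forall\;0\leq k\leq n,\;N\in\N\;,
$$
and that $[\mu_0],\ldots,[\mu_n]$ and $[P_0],\ldots,[P_{-n}]$ are bases of the even K-homology and K-theory groups. We derive all of this directly from the defining relations, in Propositions \ref{pr:trace}, \ref{pr:pair} and \ref{pr:bases}.

Fix $0<q<1$ and let $\N=\{0,1,2,\ldots\}$. The unital $*$-algebra $\A(S^{2n+1}_q)$ of the quantum sphere \cite{VS91} has generators $z_0,\ldots,z_n$. If we put
$$
x_i:=\sum\nolimits_{j\geq i}z_jz_j^*\;,\qquad x_{n+1}:=0\;,
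$$
its relations, in the conventions of \cite{DL10}, take the form
\begin{subequations}\label{eq:rel}
\begin{align}
z_jz_i&=qz_iz_j &&\forall\;i<j\;,\label{eq:a}\\
z_i^*z_j&=qz_jz_i^* &&\forall\;i\neq j\;,\label{eq:b}\\
z_i^*z_i&=x_i-q^2x_{i+1} &&\forall\;i\;,\label{eq:c}\\
x_0&=1\;.\label{eq:d}
\end{align}
\end{subequations}
The action $z_i\mapsto\lambda z_i$ of $\U(1)$ gives a grading with $\deg z_i=1$, and $\A(\CP^n_q)$ is the part of degree zero. By \eqref{eq:b} and \eqref{eq:c}, the products $z_i^*z_j$ and the products $z_jz_i^*$ have the same span. Hence $\A(\CP^n_q)$ is generated by the elements $p_{ij}:=z_i^*z_j$, and is spanned by the products $vw^*$, where $v,w$ are words of equal length in $z_0,\ldots,z_n$. We write $C(S^{2n+1}_q)$ for the universal $C^*$-algebra of the relations \eqref{eq:rel}. Its fixed point algebra $C(\CP^n_q)$ is the closure of $\A(\CP^n_q)$.

In \cite{DL10} the pairing is written as a series in $q$, argued to be independent of $q$, and evaluated for $q\to0^+$ through the asymptotics of $q$-multinomial coefficients. The abstract form of the $K$-groups is taken from the description of $C(\CP^n_q)$ as a graph algebra \cite{HS02}. Later treatments of the generators also rely on a model of the algebra, by graphs \cite{AZ23,DA24} or by groupoids \cite{Sh19}.

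Here $q$ stays fixed. Since $z_0^*z_0$ is invertible, the phase $S$ of $z_0$ is an isometry of degree one in $C(S^{2n+1}_q)$. For degree reasons alone, $P_{-N}$ is equivalent to $S^NS^{*N}$. On the latter, the two representations in $\mu_k$ differ by a projection of rank $\binom{N}{k}$. To get generators one then needs only an upper bound on the size of the $K$-groups, which we also read off from \eqref{eq:rel}.

Several ingredients have appeared before. Wagner \cite{Wa09} computed pairings on the Podle\'s spheres by replacing line bundles with $1\times1$ projections. Sheu \cite[Sec.~6]{Sh19} identified the line bundles of one sign over $\CP^n_q$ with such projections by groupoid methods, and Lemma~\ref{le:S} is a direct proof of that identification. Pairings with spectral projections are used for weighted projective spaces in \cite{DL15}. The set that we count is the one that survives the limit in \cite{DL10}, and the extension in Lemma~\ref{le:bound} is known \cite{HS02}. What this note adds is the short route from the relations to the whole theorem. From K-theory we use the following two general facts.

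\begin{itemize}
\item[i)] Let $\pi_\pm$ be representations of a separable $C^*$-algebra $A$ on one Hilbert space, with $\pi_+(a)-\pi_-(a)$ compact for all $a$. They define a class in $K^0(A)$, whose pairing with the class in $K_0(A)$ of a projection $p$ is the index of $\pi_-(p):\mathrm{ran}\,\pi_+(p)\to\mathrm{ran}\,\pi_-(p)$. If $\pi_+(p)-\pi_-(p)$ is of trace class, this index is its trace \cite{Co94,ASS94}.
\item[ii)] If $A$ is separable and $A/J$ is nuclear, the sequences $K_0(J)\to K_0(A)\to K_0(A/J)$ and $K^0(A/J)\to K^0(A)\to K^0(J)$ are exact \cite{HR00}.
\end{itemize}

The groups that enter the proof in \cite{DL10} are those of $C(\CP^n_q)$, and for these our proof is complete at the end of Sec.~\ref{se:K}. Proposition~5 of that paper is, however, written with $\A(\CP^n_q)$ in place of $C(\CP^n_q)$. In the supplementary Sec.~\ref{se:alg} we show that it also holds when read literally. The sketch on Dirac operators in \cite{DL10} is a separate matter, which we do not discuss.

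% ----------------------------------------------------------------------
\section{K-homology}\label{se:Khom}

The representations below are those of \cite{DL10}, which go back to \cite{VS91,HL04}. We write them with one formula for all generators, so that one estimate will cover all cases. They are not required to be unital.

\begin{df}
Fix $0\leq k\leq n$. Let $\HH_k:=\ell^2(\N^k)$, with orthonormal basis $\ket{m}$, $m=(m_1,\ldots,m_k)$, and set $m_0:=0$. Let $\eps_i^j\in\N^k$ have entry $1$ in the positions $i+1,\ldots,j$ and $0$ elsewhere. For $0\leq j\leq k$ put
$$
V_j:=\{m\in\N^k:\;m_1\leq\ldots\leq m_j\,,\;\;m_{j+1}>\ldots>m_k\}\;.
$$
For $m\in V_j$, let $t_i:=q^{2m_i}$ if $i\leq j$ and $t_i:=0$ if $i>j$, and define
$$
\pi_j(z_i)\ket{m}:=\sqrt{t_i-q^2t_{i+1}}\,\ket{m+\eps_i^j}\;,\qquad 0\leq i\leq n\;.
$$
For $m\notin V_j$, let $\pi_j(a)\ket{m}:=0$ for all $a$.
\end{df}

Throughout, a term with zero coefficient is omitted. On $\ell^2(V_j)$ the adjoints are
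$$
\pi_j(z_i^*)\ket{m}=\sqrt{t_i-t_{i+1}}\,\ket{m-\eps_i^j}\;.
$$
Thus $x_i$ acts as multiplication by $t_i$, and \eqref{eq:c} and \eqref{eq:d} follow. For $i<l$, a shift by $\pm\eps_i^j$ multiplies $t_l$ and $t_{l+1}$ by $q^{\pm2}$, while a shift by $\pm\eps_l^j$ does not change $t_i$ or $t_{i+1}$. This gives \eqref{eq:a} and \eqref{eq:b}. So $\pi_j$ is a representation of $C(S^{2n+1}_q)$, unital on $\ell^2(V_j)$.

Let $k\geq1$. We say that $m$ has \emph{peak} $r\in\{1,\ldots,k\}$ if
$$
m_1\leq\ldots\leq m_r>m_{r+1}>\ldots>m_k\;.
$$
The set $V_j$ prescribes every comparison between adjacent entries except that of $m_j$ with $m_{j+1}$. So a point with peak $r$ lies in $V_{r-1}$ and $V_r$ and in no other $V_j$, and a point with no peak lies in none. It follows that
$$
\pi_+:=\sum\nolimits_{j\;\mathrm{even}}\pi_j\;,\qquad\pi_-:=\sum\nolimits_{j\;\mathrm{odd}}\pi_j
$$
are orthogonal sums of representations, and that
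\begin{equation}\label{eq:peak}
(\pi_+-\pi_-)(a)\ket{m}=\begin{cases}
(-1)^{r-1}(\pi_{r-1}-\pi_r)(a)\ket{m}&\text{if $m$ has peak $r$}\;,\\
0&\text{if $m$ has no peak}\;.
\end{cases}
\end{equation}
For $k=0$ we have $\HH_0=\C$, the representation $\pi_+=\pi_0$ is the character $z_i\mapsto\delta_{i0}$, and $\pi_-=0$.

\begin{prop}\label{pr:trace}
For $0\leq k\leq n$ and $a\in\A(\CP^n_q)$, the operator $(\pi_+-\pi_-)(a)$ on $\HH_k$ is of trace class.
\end{prop}

\begin{proof}
Assume $k\geq1$. The elements with this property form a $*$-subalgebra, and $\pi_\pm(z_l)=0$ for $l>k$. So we may take $a=p_{il}$ with $i\leq l\leq k$. For $m\in V_j$ we have $\pi_j(p_{il})\ket{m}=c\ket{m-\eps_i^l}$, where
$$
c=\sqrt{t_i-t_{i+1}}\,\sqrt{t_l-q^2t_{l+1}}\quad\text{if }i<l\;,\qquad\quad c=t_i-q^2t_{i+1}\quad\text{if }i=l\;.
$$
Let $m$ have peak $r$. The only effect of passing from $j=r$ to $j=r-1$ is to replace $t_r=q^{2m_r}$ by $0$. All factors lie in $[0,1]$ and $|\sqrt{u}-\sqrt{v}|\leq\sqrt{|u-v|}$, so $c$ changes by at most $2q^{m_r}$. As $m_r$ is the largest entry of $m$, \eqref{eq:peak} bounds the trace norm by
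$$
\sum_{m\in\N^k}\bigl\|(\pi_+-\pi_-)(a)\ket{m}\bigr\|\leq2\sum_{m\in\N^k}q^{(m_1+\ldots+m_k)/k}<\infty\;.\qedhere
$$
\end{proof}

Thus $\pi_+\oplus\pi_-$ on $\HH_k\oplus\HH_k$, with the operator that exchanges the two summands, is a $1$-summable even Fredholm module over $\A(\CP^n_q)$. This is the module $\mu_k$ of \cite{DL10}. By continuity $\pi_+-\pi_-$ takes compact values on $C(\CP^n_q)$, so we get a class $[\mu_k]\in K^0(C(\CP^n_q))$.

% ----------------------------------------------------------------------
\section{K-theory}\label{se:K}

A \emph{unit column of degree $N$} is a finite column $\Psi=(\psi_\alpha)$ of elements of degree $N$ of $C(S^{2n+1}_q)$ with $\Psi^\dag\Psi=1$. It gives a projection $\Psi\Psi^\dag$ over $C(\CP^n_q)$. By \eqref{eq:c} and \eqref{eq:d},
$$
\sum\nolimits_iq^{2i}z_i^*z_i=1=\sum\nolimits_iz_iz_i^*\;,
$$
so $(q^iz_i)$ and $(z_i^*)$ are unit columns of degrees $1$ and $-1$. The product $(\psi_\alpha\phi_\beta)$ of two unit columns is again one, so there are polynomial unit columns of every degree $N\in\Z$. We denote by $P_{-N}$ the projection of any of them. The choice does not affect the class: if $\Psi$ and $\Phi$ are unit columns of the same degree, then $\Psi\Phi^\dag$ has entries of degree zero and is a partial isometry from $\Phi\Phi^\dag$ to $\Psi\Psi^\dag$.

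The choice made in \cite{DL10} for $N\geq0$, following \cite{DD10}, is the $N$-th power of $(q^iz_i)$ with proportional entries merged. Indeed, by \eqref{eq:a}, a word with $\nu$ inversions in which each $z_r$ occurs $j_r$ times equals $q^\nu z_0^{j_0}\cdots z_n^{j_n}$. Merging these words gives the entry
$$
\Bigl(\sum\nolimits_{\text{words}}q^{2\nu}\Bigr)^{1/2}q^{\sum_rrj_r}\,z_0^{j_0}\cdots z_n^{j_n}\;,
$$
and the sum is the Gaussian multinomial coefficient in $q^2$ \cite[Prop.~1.7.1]{St12}, written $q^{\sum_{r<s}j_rj_s}[j_0,\ldots,j_n]!$ in \cite{DL10}. These coefficients play no role below.

\begin{lemma}\label{le:S}
The element $S:=z_0(z_0^*z_0)^{-1/2}$ is an isometry of degree one in $C(S^{2n+1}_q)$, and $[P_{-N}]=[S^NS^{*N}]$ in $K_0(C(\CP^n_q))$ for all $N\in\N$.
\end{lemma}

\begin{proof}
The element $z_0^*z_0=1-q^2x_1\geq1-q^2$ is invertible and of degree zero. So $S$ is an isometry of degree one, and $S^N$ is a unit column of degree $N$ with a single entry.
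\end{proof}

\begin{prop}\label{pr:pair}
For $N\in\N$ and $0\leq k\leq n$ one has $\inner{[\mu_k],[P_{-N}]}=\binom{N}{k}$.
\end{prop}

\begin{proof}
Let $E:=S^NS^{*N}$. For $k=0$ the pairing is $\pi_0(E)=1$. Let $k\geq1$. On $\ell^2(V_j)$ the operator $\pi_j(z_0)$ is a shift with positive weights, so $\pi_j(S)\ket{m}=\ket{m+\eps_0^j}$. Hence $\pi_0(E)$ projects onto $\ell^2(V_0)$, while for $j\geq1$ the range of $\pi_j(E)$ is spanned by the $\ket{m}$ with $m\in V_j$ and $m_1\geq N$. In \eqref{eq:peak} the two terms therefore cancel, unless $m$ has peak $1$ and $m_1<N$. That is, $(\pi_+-\pi_-)(E)$ is the projection onto the span of the $\ket{m}$ with
$$
N>m_1>m_2>\ldots>m_k\geq0\;.
$$
Its trace is the number of $k$-element subsets of $\{0,\ldots,N-1\}$.
\end{proof}

The next lemma replaces the appeal to graph algebras. A reader who takes from \cite{HS02} that both groups are $\Z^{n+1}$, as is done in \cite{DL10}, can skip it.

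\begin{lemma}\label{le:bound}
Each of the groups $K_0(C(\CP^n_q))$ and $K^0(C(\CP^n_q))$ can be generated by $n+1$ elements.
\end{lemma}

\begin{proof}
Write $A_n:=C(\CP^n_q)$, so that $A_0=\C$. For $n\geq1$, let $I$ be the closed ideal of $B:=C(S^{2n+1}_q)$ generated by $z_n$. Then $B/I=C(S^{2n-1}_q)$ by universality. Averaging over $\U(1)$ gives an exact sequence
$$
0\to J\to A_n\to A_{n-1}\to0\;,\qquad J:=I\cap A_n\;.
$$
We show that $J$ is the algebra of compact operators on a Hilbert space. Then $K_0(J)\simeq K^0(J)\simeq\Z$, all the $A_n$ are nuclear, and the claim follows by induction from fact ii).

The element $x:=z_nz_n^*=z_n^*z_n$ satisfies $0\leq x\leq1$ and $xz_i=q^2z_ix$ for $i<n$. So for every $f\in C([0,1])$,
\begin{equation}\label{eq:f}
f(x)z_i=z_if(q^2x)\quad\forall\;i<n\;,\qquad f(x)(1-x)=\sum\nolimits_{i<n}z_if(q^2x)z_i^*\;.
\end{equation}
Take $f$ equal to zero on $[0,q^2]$ and positive on $(q^2,1]$, with $f(1)=1$. Then $f(x)(1-x)=0$. So the spectrum of $x$ misses $(q^2,1)$, and $e:=f(x)\in J$ is the spectral projection of $x$ at $1$. It is not zero, since $\pi_n(x)$ fixes $\ket{0}\in\HH_n$. It commutes with $z_n$, and $ez_i=0$ for $i<n$. Hence, for words $v,w$ of equal length, $evw^*e=0$ unless $v=w$ is a power of $z_n$, in which case $evw^*e=e$. This proves that $eA_ne=\C e$.

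In the quotient of $B$ by the closed ideal generated by $e$, we have $\|x\|\leq q^2$, so $1-x$ is invertible. There, \eqref{eq:f} with $f(t)=t$ gives $x(1-x)\leq q^2\|x\|(1-x)$. Thus $\|x\|\leq q^2\|x\|$, that is $x=0$. So $e$ generates $I$, and by averaging $J$ is the closed span of the products $beb'$ with $b,b'$ of opposite degrees $d,-d$. Now $u:=z_ne$ is a unitary of degree one in $eBe$, and
$$
beb'=(bu^{-d})\,e\,(u^db')\in A_neA_n\;.
$$
So $e$ generates $J$ as an ideal of $A_n$. Since $eA_ne=\C e$, this means that $J$ is the algebra of compact operators on the Hilbert space $A_ne$, whose inner product is given by $\xi^*\eta=\inner{\xi,\eta}e$.
\end{proof}

\begin{prop}\label{pr:bases}
The groups $K_0(C(\CP^n_q))$ and $K^0(C(\CP^n_q))$ are free abelian, with bases $[P_0],\ldots,[P_{-n}]$ and $[\mu_0],\ldots,[\mu_n]$ respectively.
\end{prop}

\begin{proof}
The matrix $\binom{N}{k}$, $0\leq k,N\leq n$, is triangular with diagonal entries $1$. So pairing with $[\mu_0],\ldots,[\mu_n]$ gives a homomorphism $K_0(C(\CP^n_q))\to\Z^{n+1}$ which sends $[P_0],\ldots,[P_{-n}]$ to a basis. A surjection onto $\Z^{n+1}$ from an abelian group with $n+1$ generators is an isomorphism, so the first claim follows from Lemma~\ref{le:bound}. Exchanging the two families gives the second.
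\end{proof}

% ----------------------------------------------------------------------
\section{On the coordinate algebra}\label{se:alg}

Nothing in this section was used above. Its purpose is to show that $\A:=\A(\CP^n_q)$ has the same groups $K^0$ and $K_0$ as its completion.

For $K^0$ it is enough that every representation $\rho$ of $\A$ on a Hilbert space $\HH$ extends to $C(\CP^n_q)$, since the two algebras then have the same Fredholm modules. This is the usual induction argument. On $\A(S^{2n+1}_q)\otimes\HH$ consider the form $\inner{b\otimes\xi,b'\otimes\xi'}:=\inner{\xi,\rho((b^*b')_0)\xi'}$, where the subscript denotes the part of degree zero. It is positive semidefinite, because for $b,b'$ of degree $d$ we have $b^*b'=\sum_\alpha(\psi_\alpha b)^*(\psi_\alpha b')$, with $(\psi_\alpha)$ a polynomial unit column of degree $-d$. Left multiplication is bounded by \eqref{eq:d}. It gives a representation of $C(S^{2n+1}_q)$ whose restriction to $\A$ contains $\rho$.

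For the algebraic group $K_0$ we use the standard method of Hilbert series, cf.~\cite{MS03}. The relation \eqref{eq:AT} below was found for the $C^*$-algebra in \cite{ABL15}.

\begin{prop}
The natural map $K_0(\A(\CP^n_q))\to K_0(C(\CP^n_q))$ is an isomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:bases}, it suffices to show that $[P_0],\ldots,[P_{-n}]$ generate $K_0(\A)$.

Let $R_i$ be the $*$-algebra with generators $z_i,\ldots,z_n$ and relations \eqref{eq:a}--\eqref{eq:c}, and $R_{n+1}:=\C$. By descending induction, $x_i$ is central in $R_i$ and $R_i$ is an iterated Ore extension $R_{i+1}[z_i;\sigma^{-1}][z_i^*;\sigma,\delta]$. Here $\sigma$ multiplies each $z_l,z_l^*$ with $l>i$ by $q$ and fixes $z_i$. The $\sigma$-derivation $\delta$ vanishes on $R_{i+1}$ and sends $z_i$ to $(1-q^2)x_{i+1}$; it is well defined because $x_{i+1}$ is central in $R_{i+1}$. So $R:=R_0$ is a Noetherian domain of finite global dimension \cite[1.2.9 and 7.5.3]{MR01}. Give $z_i$ and $z_i^*$ the bidegrees $(1,0)$ and $(0,1)$. Then $R$ has Hilbert series $H_R=(1-s)^{-n-1}(1-t)^{-n-1}$, and every finitely generated bigraded right $R$-module $M$ has a finite resolution by bigraded free modules of finite rank.

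Setting $x_0=1$ identifies the component of bidegree $(a,b)$ of $R[x_0^{-1}]$ with the component $\LL_{a-b}$ of degree $a-b$ of $\A(S^{2n+1}_q)$. The right $\A$-module $\LL_d$ is projective of class $[P_d]$, via $y\mapsto\Psi y$ for a polynomial unit column $\Psi$ of degree $-d$. The functor $T(M):=M[x_0^{-1}]_{(0,0)}$ is exact, and sends the free module with one generator of bidegree $(a,b)$ to $\LL_{b-a}$. Applying it to a resolution, we find that whenever $T(M)$ is projective,
$$
[T(M)]=\sum\nolimits_{a,b}h_{ab}\,[P_{b-a}]\;,\qquad\text{where}\quad H_M/H_R=\sum\nolimits_{a,b}h_{ab}\,s^at^b\;.
$$

An idempotent $p\in M_r(\A)$ can be viewed as a matrix over $R[x_0^{-1}]_{(0,0)}$, and then $p\A^r=T(x_0^lpR^r)$ for large $l$. So the classes $[P_d]$, $d\in\Z$, generate $K_0(\A)$.

Finally, let $M:=R/\sum_iz_iR$. The monomials $z_0^{a_0}\cdots z_n^{a_n}(z_0^*)^{b_0}\cdots(z_n^*)^{b_n}$ span $R$, and comparison with $H_R$ shows that they are a basis. Those with some $a_i>0$ span $\sum_iz_iR$, so $H_M/H_R=(1-s)^{n+1}$. Since $x_0$ annihilates $M$, the functor $T$ vanishes on all its shifts. Hence
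\begin{equation}\label{eq:AT}
\sum\nolimits_{i=0}^{n+1}(-1)^i\tbinom{n+1}{i}[P_{d-i}]=0\qquad\forall\;d\in\Z\;.
\end{equation}
The first and last coefficients are $\pm1$, so every $[P_d]$ is an integer combination of $[P_0],\ldots,[P_{-n}]$.
\end{proof}

% ----------------------------------------------------------------------
\end{document}
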